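# Exact criteria for ultradifferentiable classes of entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenning and Schindl proved that the Denjoy–Carleman classes of a sequence $M$ are weighted spaces of entire functions if $M_p/p!$ is log-concave and $(M_p/p!)^{1/p}\to0$. We find the necessary and sufficient condition, with no a priori hypothesis on $M$ and with arbitrary, possibly non-radial, weights allowed. The result covers weight matrices, Braun–Meise–Taylor weights, several variables and Banach-valued functions. We also determine exactly which families of classes detect boundedness of a normal operator $A$ through the solutions of $y'=Ay$. A growth dichotomy for all closed operators extends the boundedness test to operators without a spectral measure.

## 1. Introduction and results

Throughout, $X\ne\{0\}$ is a complex Banach space. Weight sequences are positive and indexed by $\mathbb N=\{0,1,\dots\}$. We write $a\preceq a'$ if $a_n\le C^{n+1}a'_n$ for some $C$ and all $n$. The sequences are *equivalent*, $a\approx a'$, if $a\preceq a'\preceq a$. We call $a$ *rapid* if $a_n^{1/n}\to0$. A sequence or function $g$ is *almost decreasing* if $g(t)\le Cg(s)$ whenever $s\le t$; *almost increasing* is defined likewise. For a sequence $M$ put
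$$m_p=M_p/p!,\qquad M^*_p=1/m_p,\qquad \omega_M(t)=\sup_p\log(t^p/M_p).$$

### 1.1. Previous results

Nenning and Schindl [NS] proved two main theorems. Both extend results of Markin [M1] for $M_p=p!^\alpha$, $0\le\alpha<1$.

* **[NS, Theorem 3.4 and Remark 3.5].** Let $m$ be rapid and equivalent to a log-concave sequence. Then the Hilbert-valued Roumieu (Beurling) class of $M$ on an interval is isomorphic to the space of entire functions with $\|F(z)\|=O(e^{\omega_{M^*}(h|z|)})$ for some (every) $h>0$.

* **[NS, Theorems 4.8 and 4.9].** Let $\mathfrak F$ be a family of normalized log-convex sequences with $M_p^{1/p}\to\infty$. Assume that one rapid sequence $a$ satisfies $m_p=O(a_p)$ for all $M\in\mathfrak F$. Assume also that for each $M\in\mathfrak F$ some $M'\in\mathfrak F$ satisfies $\omega_{M'}(2t)=O(\omega_M(t))$. If $A$ is normal and each weak solution of $y'=Ay$ lies in the Roumieu class of some $M\in\mathfrak F$, then $A$ is bounded.

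Markin [M2] proved the Gevrey case of the second theorem for scalar type spectral operators on Banach spaces. Schindl [S] transferred the results of [NS] to Braun–Meise–Taylor weights. His boundedness theorem again concerns normal operators, and he notes that his conditions for the link with weighted entire spaces are too restrictive in general. To my knowledge, no necessary and sufficient version of either theorem was known.

### 1.2. Classes that are weighted spaces

Let $U$ be a nonempty connected open subset of $\mathbb R^d$, or any nondegenerate interval. Write $V\Subset U$ if $V\subset\mathbb R^d$ is nonempty and open and $\overline V$ is a compact subset of $U$. Put $|z|=\max_i|z_i|$. Let $\mathcal O$ be the Fréchet space of entire functions $\mathbb C^d\to X$.

A *growth seminorm* is a lower semicontinuous, absolutely homogeneous map $q:\mathcal O\to[0,\infty]$ with $q(0)=0$ such that
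$$\|F\|\le\|G_1\|+\|G_2\|\ \text{ pointwise}\quad\Longrightarrow\quad q(F)\le q(G_1)+q(G_2).$$
A *growth space* is a set $\bigcap_{i\in I}\bigcup_{l\in\mathbb N}\{q_{il}<\infty\}$, where $I$ is arbitrary and the $q_{il}$ are growth seminorms. This includes the spaces defined by weighted $L^s$-norms, $1\le s\le\infty$, radial or not, and their usual inductive and projective limits.

For an arbitrary sequence $M$ define
$$b_n=\min_{p\le n}m_p,\qquad c=\text{the least log-concave majorant of }b,\qquad W_M(r)=\sup_n b_nr^n .$$
Thus $\log W_M$ is the associated function of $\max_{p\le n}M^*_p$, rather than that of $M^*$.

A *system* is a sequence $\mathfrak M=(M^j)_{j\ge1}$ of sequences, with associated objects $m^j,b^j,c^j,W_j$. In the Roumieu case we require $M^j\le M^{j+1}$ and put $h_j=j$. In the Beurling case we require $M^j\ge M^{j+1}$ and put $h_j=1/j$. Nothing else is assumed. Set
$$\|f\|_{V,j}=\sup_{\alpha,\ x\in V}\frac{\|\partial^\alpha f(x)\|}{h_j^{|\alpha|}M^j_{|\alpha|}},\qquad 
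\|F\|_j=\sup_{z\in\mathbb C^d}\frac{\|F(z)\|}{W_j(h_j|z|)}.$$

The Roumieu class $\mathcal E_{\{\mathfrak M\}}(U,X)$ consists of the smooth $f$ such that, for each $V\Subset U$, some $\|f\|_{V,j}$ is finite. It carries the topology $\varprojlim_V\varinjlim_j$. The Beurling class $\mathcal E_{(\mathfrak M)}(U,X)$ is the Fréchet space on which all these seminorms are finite.

If $b^j$ is rapid for all large $j$, let $\mathcal H_{\{\mathfrak M\}}$ and $\mathcal H_{(\mathfrak M)}$ be the inductive and the projective limit, over these $j$, of the Banach spaces $\{F\in\mathcal O:\|F\|_j<\infty\}$. Square brackets stand for either case. A single sequence is regarded as a constant system.

**Theorem A.** *For every system $\mathfrak M$ the following are equivalent.*

1. *As a set, $\mathcal E_{[\mathfrak M]}(U,X)=\mathcal G|_U$ for some growth space $\mathcal G\neq\mathcal O$.*
2. *Roumieu case: for each $j$, $c^j$ is rapid and $c^j\preceq m^k$ for some $k$. Beurling case: for each $j$ there is $k$ such that $c^k$ is rapid and $c^k\preceq m^j$.*
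3. *The sequence $b^j$ is rapid for all large $j$, and restriction $\mathcal H_{[\mathfrak M]}\to\mathcal E_{[\mathfrak M]}(U,X)$ is an isomorphism of locally convex spaces.*

We then call the class *weighted*.

**Corollary B.**

1. *For an arbitrary sequence $M$, the class $\mathcal E_{[M]}$ is weighted if and only if $\min_{p\le n}M_p/p!$ is rapid and equivalent to a log-concave sequence.*
2. *For log-convex $M$, it is weighted if and only if $m_p^{1/p}$ is almost decreasing and tends to $0$.*
3. *For a Braun–Meise–Taylor weight $\omega$, the class $\mathcal E_{[\omega]}$ is weighted if and only if $\omega(t)/t$ is almost increasing and tends to $\infty$. It then consists of the entire functions with $\|F(z)\|=O(e^{\omega^*(h|z|)})$ for some (every) $h>0$, where $\omega^*(r)=\sup_{t\ge0}(rt-\omega(t))$.*

If $m$ is log-concave and $m_0=1\ge m_1$, then $b=c=m$, and we recover [NS, Theorem 3.4]. Section 4 gives weighted classes for which $m$ is not even bounded. It also gives a log-convex sequence between two small Gevrey sequences whose classes are not weighted.

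### 1.3. Boundedness of operators

Let $A$ be a closed operator in $X$. A *weak solution* of $y'=Ay$ is a continuous $y:[0,\infty)\to X$ with $\int_0^ty\in D(A)$ and $y(t)=y(0)+A\int_0^ty$ for all $t$. For densely defined $A$ this is the notion used in the cited papers; see [M2, Remarks 1.1].

Let $\mathcal D$ be the space of *entire vectors*, that is, of those $x\in\bigcap_nD(A^n)$ for which
$$y_x(z)=\sum_n z^nA^nx/n!$$
is entire. Call $A$ *admissible* if at least one of the following holds.

* $A$ is a spectral operator in the sense of [DS, XVIII.2]. This includes normal and scalar type operators.
* $\mathcal D$ is dense, and the range of $A-\lambda$ has finite codimension for some $\lambda\in\mathbb C$. The range condition holds whenever the resolvent set is nonempty.

**Theorem C.** *For every closed operator $A$, exactly one of the following holds.*

* *(a) There are $N\ge1$ and $C$ such that $\|A^Nx\|\le C\sum_{n<N}\|A^nx\|$ for all $x\in\mathcal D$. All $y_x$ then have exponential type at most $1+C$.*
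* *(b) For every nondecreasing $\varphi:[0,\infty)\to[0,\infty)$ there is $x\in\mathcal D$ with $\max_{|z|\le r}\|y_x(z)\|\ge\varphi(r)$ for all $r\ge1$.*

*If $A$ is admissible, then (a) holds if and only if $A$ is bounded.*

Say that a family $\mathfrak F$ of sequences *controls* $A$ if each weak solution lies in $\mathcal E_{\{M\}}([0,\infty),X)$ for some $M\in\mathfrak F$, which may depend on the solution. Put $\beta_M(p)=\sup_{n\ge p}b_n^{1/n}$ for $p\ge1$. Call $\mathfrak F$ *dominating* if, for each positive null sequence $\varepsilon$, some $M\in\mathfrak F$ satisfies $\beta_M(p)\ge\varepsilon_p$ for all large $p$.

Recall that the uncountable cardinal $\mathfrak d$ is the least size of a set $G\subset\mathbb N^{\mathbb N}$ such that every element of $\mathbb N^{\mathbb N}$ is eventually below some member of $G$.

**Theorem D.**

1. *An arbitrary family $\mathfrak F$ controls some unbounded normal operator if and only if there are $0<\lambda_k\to\infty$ with the following property: for every real sequence $g_k\to\infty$ there are $M\in\mathfrak F$ and $\delta>0$ with $\omega_M(\delta\lambda_k)\le g_k\lambda_k$ for all large $k$.*
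2. *Suppose $b$ is rapid for each $M\in\mathfrak F$. If $\mathfrak F$ is not dominating, then every admissible operator that it controls is bounded.*
3. *Suppose $\mathcal E_{\{M\}}$ is weighted for each $M\in\mathfrak F$, as in [NS, Theorem 4.9]. Then the following are equivalent:*
   * *$\mathfrak F$ controls no unbounded admissible operator;*
   * *$\mathfrak F$ controls no unbounded normal operator;*
   * *at least one scalar entire function lies in none of the classes $\mathcal E_{\{M\}}$, $M\in\mathfrak F$;*
   * *$\mathfrak F$ is not dominating.*
4. *Among families whose members all have rapid $b$, the least cardinality of one that controls an unbounded admissible (or normal) operator is $\mathfrak d$.*

The uniform bound $a$ of [NS] already implies that $\mathfrak F$ is not dominating: take $\varepsilon_p=2\sup_{n\ge p}a_n^{1/n}$. So part 2 weakens that hypothesis, removes the other hypotheses on $\mathfrak F$, and replaces normality by admissibility.

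**Methods and related work.** Lemma 1 uses Bernstein's method of polynomial approximation. Cartan and Mandelbrojt [CM] solved the different problem of comparing the classes of two arbitrary sequences, and lacunary derivative bounds are studied in [RS2]. The series in the proof of Theorem C is a gliding hump in the spirit of Eidelheit [E]. The spectral annuli in Theorem D(1) come from [M1]. A related boundedness question for analytic vectors is treated in [SS].

## 2. Two estimates

The least log-concave majorant of $b$ is
$$c_n=\sup\{b_s^\theta b_t^{1-\theta}:\ s,t\in\mathbb N,\ 0\le\theta\le1,\ \theta s+(1-\theta)t=n\}.\tag{2.1}$$
We have $b\le c\le c_0=b_0$. By log-concavity, both $c_n$ and $(c_n/c_0)^{1/n}$ are nonincreasing. So either $c$ is rapid or $1\preceq c$.

Every geometric majorant of $b$ majorizes $c$. Hence $b$ is rapid if and only if $c$ is. In that case $W=W_M$ is finite, and
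$$c_n=\inf_{r>0}W(r)r^{-n},\qquad W(\max(r,s))\le W(r)W(s)/b_0.\tag{2.2}$$
The first formula expresses a concave function through its supporting lines. The second holds because $W\ge b_0$.

**Lemma 1.** *Let $Q\subset\mathbb R^d$ be an open cube of side at most $2/d$. There is $\kappa=\kappa(Q)\ge1$ with the following property. Suppose that $\|\partial^\alpha f\|\le|\alpha|!\,a_{|\alpha|}$ on $Q$ for all $\alpha$, and that $\underline a_n=\min_{p\le n}a_p$ is rapid. Then $f$ extends to some $F\in\mathcal O$, and*
$$\|F(z)\|\le4\sup_n\underline a_n\big(\kappa\max(1,|z|)\big)^n.$$

*Proof.* Let $x_0$ be the centre of $Q$ and $\rho\le1/d$ its half-side.

By Bernstein's inequality, a scalar polynomial of degree at most $n$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^n\le3^n$ on the unit disc. Apply this in each variable, and then use the maximum principle on complex lines through $x_0$. With Hahn–Banach, every $X$-valued polynomial $P$ of total degree at most $n$ satisfies
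$$\|P(z)\|\le3^{dn}\max(1,|z-x_0|/\rho)^n\sup_Q\|P\|\le\big(\tfrac\kappa2\max(1,|z|)\big)^n\sup_Q\|P\|,$$
where $\kappa=2\cdot3^d(1+|x_0|)/\rho$.

The Taylor polynomial of $f$ at $x_0$ of degree less than $p$ approximates $f$ on $Q$ within $(d\rho)^pa_p\le a_p$. Choosing the best $p\le n$ gives a polynomial $P_n$ of degree less than $n$ with $\sup_Q\|f-P_n\|\le\underline a_n$. Here $P_0=0$.

The polynomial $P_{n+1}-P_n$ has degree at most $n$ and is bounded by $2\underline a_n$ on $Q$. Hence $F=\sum_n(P_{n+1}-P_n)$ converges in $\mathcal O$, equals $f$ on $Q$, and satisfies the stated bound. ∎

**Lemma 2.** *Let $b$ be rapid, and let $F\in\mathcal O$ satisfy $\|F(z)\|\le W_M(h|z|)$. Then for $|x|\le R$,*
$$\|\partial^\alpha F(x)\|\le\frac{W_M(2hR)}{b_0}\,|\alpha|!\,(2h)^{|\alpha|}c_{|\alpha|}.$$

*Proof.* On the polydisc of radius $r$ about $x$, (2.2) gives $\|F\|\le W_M(2hR)W_M(2hr)/b_0$. Apply Cauchy's inequality, take the infimum over $r$ using (2.2), and note that $\alpha!\le|\alpha|!$. ∎

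We also use Poincaré's observation that every nondecreasing $\varphi:[0,\infty)\to[0,\infty)$ is majorized on $[0,\infty)$ by an entire function. One may take $\varphi(2)+\sum_{k\ge1}(z/k)^{n_k}$, where $n_k\ge k$ and $(1+1/k)^{n_k}\ge\varphi(k+2)$.

## 3. Proof of Theorem A

### (2) implies (3)

Condition (2) makes $b^j$ rapid for all large $j$.

*Restriction is continuous.* In the Roumieu case, Lemma 2 and $c^j\preceq m^k$ give, for each $j$, an $l$ with $\|F\|_{V,l}\le C_V\|F\|_j$ for all $V\Subset U$.

In the Beurling case, given $j$, choose $k$ and $C$ with $c^k$ rapid and $c^k_n\le C^{n+1}m^j_n$. For $l\ge\max(k,2Cj)$, Lemma 2 gives $\|F\|_{V,j}\le C_V\|F\|_l$.

*Extension exists.* By Lemma 1, every $f$ in the class agrees with an entire function on each small cube $Q\Subset U$. Since $U$ is connected, $f$ is the restriction of a unique $F\in\mathcal O$. Fix one such cube $Q$, with its constant $\kappa$.

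*Extension is continuous in the Roumieu case.* We have $\min_{p\le n}j^pm^j_p\le j^nb^j_n$. Lemma 1 and (2.2) give $\|F\|_k\le C\|f\|_{Q,j}$ for any fixed $k\ge\kappa j$. This holds for every $f$ on $Q$ with finite norm, so extension is continuous on the inductive limit over $j$.

*Extension is continuous in the Beurling case.* Fix $j$ with $b^j$ rapid, and put $\varepsilon=1/(\kappa j)$. Choose $k\ge j$ as in (2), and $l\ge\max(k,\varepsilon^{-2})$. We claim that
$$\min_{p\le n}l^{-p}m^l_p\le C'\varepsilon^nb^j_n\qquad(n\in\mathbb N).\tag{3.1}$$

Choose $p\le n$ with $b^j_n=m^j_p$. If $p\ge n/2$, then $l^{-p}m^l_p\le\varepsilon^nb^j_n$.

If $p<n/2$, log-concavity gives
$$c^k_n/c^k_p\le(c^k_n/c^k_0)^{1-p/n}\le(c^k_n/c^k_0)^{1/2}.$$
Since $c^k\preceq m^j$, the left side of (3.1) is then at most
$$b^l_n\le c^k_n\le(c^k_n/c^k_0)^{1/2}c^k_p\le(c^k_n/c^k_0)^{1/2}C^{n+1}b^j_n.$$
As $c^k$ is rapid, (3.1) follows. Lemma 1 and (2.2) now give $\|F\|_j\le C''\|f\|_{Q,l}$.

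### (3) implies (1)

The space $\mathcal H_{[\mathfrak M]}$ is a growth space. By Poincaré's observation, some entire function outgrows each of its countably many weights. So it differs from $\mathcal O$.

### (1) implies (2)

**Lemma 3.** *Let $\mathcal G$ be a growth space. Let $(u_k)$ and $(v_k)$ be bounded sequences in $\mathcal O$ such that $\sum_k(\gamma_ku_k+\gamma'_kv_k)\in\mathcal G$ for all $\gamma,\gamma'\in\ell^1$. If $w_k\in\mathcal O$ and $\|w_k\|\le\|u_k\|+\|v_k\|$ pointwise, then $\sum_k2^{-k}w_k\in\mathcal G$.*

*Proof.* The given sums define a continuous linear map $T:\ell^1\oplus\ell^1\to\mathcal O$. Fix $i\in I$. The closed absolutely convex sets $\{q_{il}\circ T\le n\}$, for $l,n\in\mathbb N$, cover $\ell^1\oplus\ell^1$. By Baire's theorem, one of them is a neighbourhood of zero.

For that $l$, the sequences $q_{il}(u_k)$ and $q_{il}(v_k)$ are bounded. Hence so is $q_{il}(w_k)$. The series $\sum2^{-k}w_k$ converges in $\mathcal O$. Subadditivity and lower semicontinuity show that $q_{il}$ is finite on its sum. ∎

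Assume (1). Translates of growth spaces are growth spaces, so we may assume that $0$ is an interior point of $U$. Fix a unit vector $\xi\in X$.

*Step 1: the relations $\preceq$ in (2) hold.* Suppose that for some $j$ no $k$ works. For $k\ge1$, put $(\sigma,\sigma')=(j,k)$ in the Roumieu case and $(\sigma,\sigma')=(k,j)$ in the Beurling case.

Since $c^\sigma\not\preceq m^{\sigma'}$, there is $n_k\ge k$ with $c^\sigma_{n_k}>k^{2n_k}m^{\sigma'}_{n_k}$. By (2.1) there are $s,t,\theta$, depending on $k$, with
$$\theta s+(1-\theta)t=n_k,\qquad (b^\sigma_s)^\theta(b^\sigma_t)^{1-\theta}\ge k^{2n_k}m^{\sigma'}_{n_k}.$$
Put
$$u_k=b^\sigma_s(z_1/k)^s\xi,\qquad v_k=b^\sigma_t(z_1/k)^t\xi,\qquad w_k=k^{n_k}m^{\sigma'}_{n_k}z_1^{n_k}\xi.$$
Then, pointwise, $\|w_k\|\le\|u_k\|^\theta\|v_k\|^{1-\theta}\le\|u_k\|+\|v_k\|$.

Let $|z|\le R$, $\varepsilon>0$ and $k\ge R+1/\varepsilon$. For $p\le\nu$, the binomial theorem and $b^\sigma_\nu\le m^\sigma_p$ give
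$$\big|\partial_1^p\big(b^\sigma_\nu(z_1/k)^\nu\big)\big|
\le p!\,b^\sigma_\nu\,\varepsilon^p\binom\nu p\Big(\frac1{\varepsilon k}\Big)^p\Big(\frac Rk\Big)^{\nu-p}
\le\varepsilon^pM^\sigma_p.\tag{3.2}$$
All other derivatives vanish. The finitely many remaining $k$ contribute only finitely many polynomials.

It follows that $(u_k)$ and $(v_k)$ are bounded in $\mathcal O$. For each $V\Subset U$, they are bounded in $\|\cdot\|_{V,j}$ in the Roumieu case, and in every $\|\cdot\|_{V,l}$ in the Beurling case. So their $\ell^1$-combinations restrict to members of the class, and they lie in $\mathcal G$ by the identity theorem. Lemma 3 shows that $F=\sum2^{-k}w_k$ also restricts to a member of the class.

All coefficients of all $w_k$ are nonnegative multiples of $\xi$. Hence the coefficient of $z_1^{n_k}$ in $F$ has norm at least $(k/2)^{n_k}m^{\sigma'}_{n_k}$.

In the Roumieu case, membership in the class bounds this norm by $Cl^{n_k}m^l_{n_k}\le Cl^{n_k}m^k_{n_k}$, for some $l$ and all $k\ge l$. In the Beurling case it bounds the norm by $Cm^j_{n_k}$. Both bounds fail for large $k$.

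*Step 2: rapidity.* In the Roumieu case, suppose some $c^j$ is not rapid. Then $1\preceq c^j\preceq m^k$ for some $k$. So the class contains $(1+x_1^2)^{-1}\xi$, which has no entire extension. This contradicts (1).

In the Beurling case, suppose no $c^k$ is rapid. Then $1\preceq m^j$ for every $j$, by Step 1. So the class contains all entire functions, and $\mathcal G=\mathcal O$, again a contradiction. Thus some $c^k$ is rapid. Since $c^k$ decreases with $k$, both requirements in (2) hold for all sufficiently large $k$. ∎

**Remark.** The weight $W_M$ gives the optimal growth even when the class is not weighted. Let $b$ be rapid. By Lemma 1, every member of $\mathcal E_{\{M\}}(U,X)$ extends to an entire function with $\|F(z)\|\le CW_M(C|z|)$. Conversely, let $U\subset\{|x|\le R\}$ and $k\ge R+1$. By (3.2), the function $F=\sum_n2^{-n}b_n(z_1/k)^n\xi$ belongs to the class. It satisfies $\|F(r,0,\dots,0)\|\ge W_M(r/(2k))$ for all $r\ge0$.

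## 4. Proof of Corollary B, and examples

**Part 1.** For one sequence, condition (2) says that $c$ is rapid and $c\preceq m$. If this holds, then $c_n\le c_p\le C^{n+1}m_p$ for all $p\le n$. Hence $c\approx b$.

Conversely, let $b$ be rapid and $b\approx a$ with $a$ log-concave. The minimality of $c$ gives $c\preceq a\preceq b\le m$. ∎

**Lemma 4.** *Let $M$ be log-convex.*

* *(i) If $b$ is rapid, then $m\preceq c$.*
* *(ii) If $m_p^{1/p}$ is almost decreasing and tends to $0$, then $c$ is rapid and $c\preceq m$.*

*Proof.* (i) Fix $n\ge1$ and put $\mu=M_n/M_{n-1}$. By log-convexity, $f(x)=M_n\mu^{-n}e^{i\mu x}$ satisfies $|f^{(p)}|\le M_p$ on $\mathbb R$ for all $p$. Lemma 1 and (2.2) give $|f(z)|\le CW_M(\kappa|z|)$, with $C$ and $\kappa$ independent of $n$. By Cauchy's inequality and (2.2),
$$m_n=|f^{(n)}(0)|/n!\le C\kappa^nc_n.$$

(ii) We may assume $M_0=1$, so that $M_p^{1/p}$ is nondecreasing. Put $\rho_p=\sup_{q\ge p}m_q^{1/q}$. Then $m_p^{1/p}\le\rho_p\le Cm_p^{1/p}$. For $1\le i\le p$,
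$$\rho_p\le\rho_i\le Ce\,M_p^{1/p}/i\le Ce\,(p/i)\rho_p .$$
So the log-concave sequence $a_p=\rho_1\cdots\rho_p$ satisfies $\rho_p^p\le a_p\le(Ce^2)^p\rho_p^p$. Thus $a\approx m$. From $b\le m\preceq a$ we get $c\preceq a\preceq m$, and $m$ is rapid. ∎

**Part 2.** Sufficiency is Lemma 4(ii). If the class is weighted, then Theorem A and Lemma 4(i) give $m\approx c$. Moreover, $(c_p/c_0)^{1/p}$ decreases to $0$. ∎

**Part 3.** A Braun–Meise–Taylor weight [BMT] is here a continuous nondecreasing $\omega:[0,\infty)\to[0,\infty)$ that vanishes on $[0,1]$ and satisfies
$$\omega(2t)=O(\omega(t)),\qquad \log t=o(\omega(t)),\qquad u\mapsto\omega(e^u)\text{ is convex}.$$
Its classes are defined by the log-convex sequences $M^{(l)}_p=\sup_{t>0}t^pe^{-\omega(t)/l}$, for some or for all $l>0$. The first condition on $\omega$ absorbs geometric factors. So these are the classes of the systems $(M^{(j)})_j$ and $(M^{(1/j)})_j$; compare [RS1, §5].

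Put $\psi(x)=\sup_{t>0}te^{-\omega(t)/x}$ for $x>0$. This function is at least $1$, nondecreasing and unbounded. For $p\ge1$ we have $M^{(l)}_p=\psi(lp)^p$, so $(m_p^{(l)})^{1/p}$ lies between $\psi(lp)/p$ and $e\psi(lp)/p$. Young duality for $\omega(e^u)$ reads
$$\omega(t)=\sup_{x>0}x\log^+\big(t/\psi(x)\big).\tag{4.1}$$

*Sufficiency.* Suppose $\omega(s)/s\le C\omega(t)/t$ for $0<s\le t$, with $C\ge1$. Then $\omega(C\lambda s)\ge\lambda\omega(s)$ for $\lambda\ge1$. Substituting $t=C\lambda s$ in the definition of $\psi$ gives $\psi(\lambda x)\le C\lambda\psi(x)$. So $\psi(x)/x$ is almost decreasing.

If $\omega(t)\ge Kt$ for $t\ge t_K$, then $\psi(x)\le\max(t_K,x/K)$. Since $K$ is arbitrary, $\psi(x)/x\to0$. Lemma 4(ii) applies to every $M^{(l)}$, and condition (2) holds with $k=j$.

*Necessity.* Condition (2) and Lemma 4(i) give $l\le l'$ with $c^{(l)}$ rapid and $m^{(l)}\preceq c^{(l)}\preceq m^{(l')}$. Hence $\psi(x)/x\to0$, and
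$$\psi(lq)/q\le C\psi(l'p)/p\qquad\text{for all integers }1\le p\le q.$$
For $x\ge l'$ and $\lambda\ge1$, take $p=\lfloor x/l'\rfloor$ and $q=\lceil\lambda x/l\rceil$. This gives $\psi(\lambda x)\le C'\lambda\psi(x)$, with $C'\ge1$.

For large $s$ we have $\omega(s)>l'\log s$. So the supremum in (4.1) for $\omega(s)$ may be restricted to $x\ge l'$. Therefore
$$\omega(C'\lambda s)\ge\sup_{x\ge l'}\lambda x\log^+\frac{C'\lambda s}{\psi(\lambda x)}\ge\lambda\omega(s).$$
Together with monotonicity, this gives $\omega(s)/s\le C'\omega(t)/t$ for large $s$ and all $t\ge s$. Bounded $s$ only affect the constant, since $\omega$ is nondecreasing and vanishes on $[0,1]$.

Finally, (4.1) gives $\omega(e\psi(x))\ge x$. So $\omega(t)/t$ is unbounded. Being almost increasing, it tends to $\infty$.

*The weight.* Under these conditions $b^{(l)}\approx m^{(l)}$ for each $l$, by Lemma 4 and the proof of part 1. Also,
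$$\sup_nm_n^{(l)}r^n=\sup_te^{-\omega(t)/l}\sup_n\frac{(rt)^n}{n!},\qquad \tfrac12e^{u/2}\le\sup_n\frac{u^n}{n!}\le e^u .$$
So $W_{M^{(l)}}(r)$ is comparable to $\exp(\omega^*(lr)/l)$, up to constant factors and dilations of $r$. Since $\omega^*$ is convex and $\omega^*(0)=0$, the number $\omega^*(lr)/l$ lies between $\omega^*(r)$ and $\omega^*(lr)$. The description follows. ∎

**Example 1 (a sharp gap threshold).** Fix $0\le\alpha<1$ and integers $0=p_0<p_1<\cdots$. Let $M_p=p!^\alpha$ for $p\in\{p_k\}$, and let $M_p\ge p!$ be arbitrary for all other $p$. Then $\mathcal E_{[M]}$ is weighted if and only if
$$p_{k+1}-p_k=O(p_k/\log p_k).$$
In that case it is the Gevrey class of order $\alpha$.

Indeed, $b_n=p_k!^{\alpha-1}$ for $p_k\le n<p_{k+1}$. The gap condition gives $n!/p_k!\le C^{n+1}$ in this range, so $b\approx(n!^{\alpha-1})_n$.

Conversely, suppose $b\approx c$. Since $1/n!\le c_n\le1$, log-concavity gives $c_{n+1}/c_n\ge(c_{2n}/c_n)^{1/n}\ge(2n)^{-2}$ for $n\ge1$. Hence $b_n\le C^{n+1}b_{n+1}$. For $p=p_k$ and $q=p_{k+1}$ this yields
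$$(q/e)^{q-p}\le q!/p!\le C^{q/(1-\alpha)},$$
which implies the gap condition.

**Example 2 (no weighted description).** Put $p_k=2^{2^k}$ for $k\ge0$. Let $M_0=M_1=1$ and $M_p/M_{p-1}=p_k^{3/4}$ for $p_k\le p<p_{k+1}$. Then $M$ is log-convex and $p!^{3/8}\le M_p\le p!^{3/4}$. For $p=p_k-1$ and $q=4p_k$,
$$m_p^{1/p}\le2e\,p_k^{-5/8},\qquad m_q^{1/q}\ge\tfrac14p_k^{-7/16}.$$
So $m_p^{1/p}$ is not almost decreasing. Both classes of $M$ are proper subspaces of $\mathcal O|_U$, but neither is given by a growth space.

## 5. Proof of Theorem C

Let $\Gamma$ be the graph of $A$, a closed subspace of $X\times X$. By Taylor expansion, the functions $y_x$ are exactly the entire functions $y$ with $(y(z),y'(z))\in\Gamma$ for all $z$. They therefore form a closed, differentiation-invariant subspace of $\mathcal O$, with $d=1$. Integrating and differentiating within $\Gamma$ shows that they are exactly the weak solutions that have an entire extension. Put
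$$|x|_r=\max_{|z|\le r}\|y_x(z)\|.$$

**The alternatives exclude each other.** Assume (a). Put $s(x)=\sum_{n<N}\|A^nx\|$ and $\tau=1+C$. Then $s(Ax)\le\tau s(x)$ on $\mathcal D$, so
$$\|A^nx\|\le\tau^ns(x),\qquad |x|_r\le s(x)e^{\tau r}.\tag{5.1}$$
Thus (b) fails.

**If (a) fails, then (b) holds.** We first show that no inequality $|x|_R\le C|x|_r$ with $0\le r<R$ holds on $\mathcal D$.

Suppose one does. Choose $r<r_1<r_2<R$ and write $a_n=\|A^nx\|/n!$. Cauchy's inequality gives a constant $K$, independent of $x$, with
$$\sum_na_nr_2^n\le K\sum_na_nr_1^n.$$
Choose $N\ge1$ with $K(r_1/r_2)^N\le\frac12$. Absorbing the terms with $n\ge N$ into the left side gives
$$\tfrac12a_Nr_2^N\le K\sum_{n<N}a_nr_1^n.$$
This is (a), a contradiction.

We can therefore choose $x_1,x_2,\ldots\in\mathcal D$ successively so that
$$|x_k|_{k-1}\le2^{-k},\qquad |x_k|_k\ge\varphi(k+1)+1+|x_1+\dots+x_{k-1}|_k.$$
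The series $\sum_k y_{x_k}$ converges in $\mathcal O$, so its sum is $y_x$ for some $x\in\mathcal D$. Since $\sum_{i>k}|x_i|_k\le1$, we have $|x|_k\ge\varphi(k+1)$. Hence $|x|_r\ge\varphi(r)$ for $k\le r\le k+1$. This proves (b).

**Admissible operators.** A bounded operator satisfies (a). Conversely, assume (a).

*Case 1: $A$ is spectral, with spectral measure $E$.* Let $\sigma\subset\{|\lambda|>\tau\}$ be compact. By the definition of a spectral operator, $E(\sigma)X\subset D(A)$, and $A$ restricts to a bounded operator on $E(\sigma)X$ with spectrum in $\sigma$. In particular $E(\sigma)X\subset\mathcal D$.

By (5.1), this restriction has spectral radius at most $\tau$. So its spectrum is empty, and $E(\sigma)=0$. Countable additivity gives $E(\{|\lambda|\le\tau\})=I$. Hence $D(A)=X$, and $A$ is bounded.

*Case 2: $\mathcal D$ is dense and the range of $A-\lambda$ has finite codimension.* The entire solutions for $A-\lambda$ are the functions $e^{-\lambda z}y_x(z)$. So $A-\lambda$ has the same entire vectors and fails (b). It therefore satisfies (a), and we may assume $\lambda=0$.

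The range $Y_n$ of $A^n$ satisfies $Y_n=A(D(A)\cap Y_{n-1})$. By induction it has finite codimension. Since $A$ is closed, $D(A^N)$ is a Banach space with norm $\sum_{n\le N}\|A^nx\|$, and $A^N$ is bounded from this space into $X$. Its range $Y_N$, having finite codimension, is closed. By the open mapping theorem, each $v\in Y_N$ can be written as
$$v=A^Nx\quad\text{with}\quad\sum_{n\le N}\|A^nx\|\le K\|v\|.$$

If also $v\in\mathcal D$, then $x\in\mathcal D$. Applying (a) to $Ax$ gives $\|Av\|\le CK\|v\|$. So $A$ is bounded on $\mathcal D\cap Y_N$. This is a relatively closed subspace of finite codimension in $(\mathcal D,\|\cdot\|)$, so $A$ is bounded on $\mathcal D$. Since $\mathcal D$ is dense and $A$ is closed, $A$ is bounded on $X$. ∎

**Neither condition in Case 2 can be omitted.**

* Let $B$ be unbounded and self-adjoint on $H$. Put $A(u,v)=(0,Bu)$ on $D(B)\oplus H$. Then $A$ is closed and unbounded, and $\mathcal D=D(A)$ is dense. Yet every weak solution is an affine function $(u,v+tBu)$.
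* Let $Au=u'$ in $L^2(0,1)$, with domain $\{u\in H^1:u(0)=0\}$. This unbounded operator is invertible, and $\|A^{-n}\|\le1/(n-1)!$. For $x\in\mathcal D$ we get $\|x\|\le\|A^nx\|/(n-1)!\to0$. So $\mathcal D=\{0\}$, and (a) holds.

## 6. Proof of Theorem D

**Part 1.** Suppose $\mathfrak F$ controls an unbounded normal operator $A$. Choose integers $1\le\lambda_1<\lambda_2<\cdots$ such that the spectral subspace of $\{\lambda_k\le|\zeta|<\lambda_k+1\}$ contains a unit vector $\xi_k$. Given $g_k\to\infty$, put
$$x=\sum_ke^{-g_k\lambda_k/2}\xi_k.$$
Then $x\in\mathcal D$, because $\sum_ke^{-g_k\lambda_k/2+r(\lambda_k+1)}<\infty$ for every $r$. Hence there are $M\in\mathfrak F$ and $C,h>0$ with
$$e^{-g_k\lambda_k/2}\lambda_k^p\le\|A^px\|=\|y_x^{(p)}(0)\|\le Ch^pM_p$$
for all $k$ and $p$. Thus $\omega_M(\lambda_k/h)\le g_k\lambda_k/2+\log C\le g_k\lambda_k$ for large $k$.

Conversely, suppose $(\lambda_k)$ has the stated property. The property passes to subsequences, so we may assume that $\lambda_k\ge k$ and that $\lambda_k$ increases. Let $A=\operatorname{diag}(\lambda_k)$ on $\ell^2$.

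A weak solution has the form $y(t)=(x_ke^{\lambda_kt})_k$. Since $|x_k|\le\|y(t)\|e^{-\lambda_kt}$ for every $t\ge0$, there is a sequence $g_k\to\infty$ with $|x_k|\le e^{-2g_k\lambda_k}$. In particular, $y$ is entire.

Choose $M$ and $\delta$ for this sequence $g$. Then
$$\lambda_k^p\le C\delta^{-p}M_pe^{g_k\lambda_k}$$
for all $p$ and $k$; the finitely many small $k$ are covered because $\lambda_k$ increases. For $0\le t\le T$ we obtain
$$\|y^{(p)}(t)\|\le C\delta^{-p}M_p\sum_ke^{(T-g_k)\lambda_k},$$
and the series converges. So $\mathfrak F$ controls $A$.

**Part 2.** Choose a null sequence $0<\varepsilon_p\le1$ such that each $M\in\mathfrak F$ has $\beta_M(p)<\varepsilon_p$ for infinitely many $p$. Put
$$r_p=\varepsilon_p^{-1/2},\qquad\varphi(r)=\max\big(\{0\}\cup\{r_p^{2p}:r_p\le r\}\big).$$
The function $\varphi$ is nondecreasing. It is finite because $r_p\to\infty$.

Let $y$ be an entire function that belongs to $\mathcal E_{\{M\}}$ on some interval, with $M\in\mathfrak F$. By Lemma 1 there is $C\ge1$ with $\max_{|z|\le r}\|y(z)\|\le CW_M(Cr)$ for $r\ge1$.

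Take a large $p$ with $\beta_M(p)<\varepsilon_p$. For $n\ge p$ we have $b_n(Cr_p)^n\le(C/r_p)^n\le1$. For $n<p$ we have $b_n(Cr_p)^n\le b_0(Cr_p)^p$. Hence, if $p$ is large enough,
$$\max_{|z|\le r_p}\|y(z)\|\le C(1+b_0)(Cr_p)^p<r_p^{2p}\le\varphi(r_p).\tag{6.1}$$

If $\mathfrak F$ controls $A$, this applies to every $y_x$. So alternative (b) of Theorem C fails, and an admissible $A$ is bounded.

**Part 3.** Suppose $\mathfrak F$ is not dominating. The first two assertions follow from part 2. By (6.1), an entire function that majorizes $\varphi$ on $[0,\infty)$ lies in none of the classes. This gives the third.

Now suppose $\mathfrak F$ is dominating. Let $y=\sum y_pz^p$ be any entire function with values in a Banach space. Choose $M\in\mathfrak F$ with $\beta_M(p)\ge\|y_p\|^{1/p}+1/p$ for large $p$.

Since $b\approx c$ and $(c_n/c_0)^{1/n}$ is nonincreasing, we have $\beta_M(p)\le Cb_p^{1/p}$. Hence $\|y_p\|\le K^{p+1}b_p$ for some $K$, and so $\|y(z)\|\le2KW_M(2K|z|)$. By Theorem A, $y\in\mathcal E_{\{M\}}$.

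Thus the classes cover all entire functions. By the proof of part 1, all weak solutions for $\operatorname{diag}(1,2,3,\dots)$ on $\ell^2$ are entire. So $\mathfrak F$ controls this unbounded normal operator, and the first three assertions all fail.

**Part 4.** For strictly increasing $g:\mathbb N\to\mathbb N$, put $\varepsilon^g_n=1/p$ when $g(p)\le n<g(p+1)$ with $p\ge1$. Put $\varepsilon^g_n=1$ when $n<g(1)$.

Suppose $\mathfrak F$ controls an unbounded admissible operator. Then $\mathfrak F$ is dominating, by part 2. For $M\in\mathfrak F$ and $p\ge1$ define
$$g_M(p)=\min\{n\ge1:\beta_M(n)<1/p\}.$$
If $\beta_M\ge\varepsilon^g$ eventually, then $g_M>g$ eventually. So the functions $g_M$ eventually dominate every element of $\mathbb N^{\mathbb N}$, and $|\mathfrak F|\ge\mathfrak d$.

Conversely, let $G$ be a set of $\mathfrak d$ strictly increasing functions as in the definition of $\mathfrak d$. For $g\in G$ put
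$$M^g_n=n!\,\varepsilon^g_1\cdots\varepsilon^g_n.$$
Then $m^g$ is nonincreasing, log-concave and rapid, and $\beta_{M^g}\ge\varepsilon^g$. Given a positive null sequence $\varepsilon$, choose $g\in G$ such that, for all large $p$, we have $\varepsilon_n\le1/p$ whenever $n\ge g(p)$. Then $\varepsilon\le\varepsilon^g$ eventually. So $\{M^g:g\in G\}$ is dominating. By part 3, it controls an unbounded normal operator. ∎

**Remarks.** In the setting of part 2, all weak solutions for a controlled operator are entire. So density of $\mathcal D$ means only that the Cauchy problem is solvable for a dense set of initial values.

Non-domination is strictly weaker than the uniform bound of [NS]. Consider all log-convex $M$ with $M_0=M_1=1$ such that $m$ is log-concave and $m_p^{1/p}\le p^{-1/2}$ for infinitely many $p$. This family is not dominating, as $\varepsilon_p=p^{-1/4}$ shows.

It has no uniform rapid bound $a$. To see this, alternate long stretches on which $M_p/M_{p-1}$ is constant with long stretches on which $m_p/m_{p-1}$ is constant. Continue a stretch of the first kind until $m_p^{1/p}\le p^{-1/2}$, and one of the second kind until $m_p^{1/p}\ge2a_p^{1/p}$. The resulting $M$ belongs to the family, and $m_p/a_p$ is unbounded.
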